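\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Morse--Bott flows of finite volume]{Morse--Bott flows of finite volume,\\ with and without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58A25, 49Q15; Secondary 37D15.}

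\begin{abstract}
Cibotaru and Pereira proved a currential homotopy formula for non-tame vertical flows that are Morse--Smale gradient flows, the same in every fiber. We prove it for all gradient-like vertical fields with normally hyperbolic critical manifolds, under a generic transversality condition, and with exponential convergence. We then use Yomdin's parametrizations to show that finite volume requires no transversality: a power bound on a Hausdorff content is enough. Neither the power bound nor the dimension of the content can be relaxed. As an application, the Harvey--Lawson Diagonal Theorem holds for every Morse gradient flow along which the index strictly increases. In particular it holds for a self-indexing Morse function and an arbitrary metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A submanifold carried along by a gradient flow is stretched each time it passes a critical point, and there is no evident reason why the set it sweeps out should have finite volume. When it does, this set is a current whose boundary compares the submanifold with its limit at infinite time. This is the finite volume method of Harvey and Lawson \cite{HL}. For a Morse function on a closed oriented manifold $M$, flowing the diagonal $\Delta\subset M\times M$ in the first factor leads to
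\begin{equation}\label{diag}
\partial T=\sum_p\,[U(p)\times S(p)]-[\Delta],
\end{equation}
where $U(p)$ and $S(p)$ are the unstable and stable manifolds of the critical point $p$.

Harvey and Lawson work with a \emph{tame} metric, one that is Euclidean in Morse coordinates. They derive \eqref{diag} from three axioms: the flow has finite volume, the stable and unstable manifolds have finite volume, and the index strictly increases along connecting orbits. Tame Morse--Smale flows satisfy all three. Latschev \cite{La} treated tame Morse--Bott--Smale flows, and Cibotaru \cite{Ci} passed from the diagonal to sections of fiber bundles. Minervini \cite{M} used Shilnikov's boundary value problem to prove \eqref{diag} for Morse--Smale flows that are not tame. Cibotaru and Pereira \cite[Theorem 1.1]{CP} did the same for sections. Their vertical vector field is a Morse--Smale gradient and is horizontally constant, and their section is transverse to the stable manifolds. They leave open the Morse--Bott case and the case of fields that are only gradient-like.

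In this article we settle both cases and drop horizontal constancy. We also examine how much transversality is really needed.

Let $\pi:P\to B$ be a fiber bundle with closed fiber over an oriented $n$-manifold without boundary, and write $P_K=\pi^{-1}(K)$. Let $X$ be a smooth vertical vector field with flow $\Phi$ and zero set $Z$. We call $X$ \emph{Morse--Bott} if:
\begin{itemize}
\item each component $F$ of $Z$ is a submanifold, and for $z\in F$ the linearization of $X$ on $T_zP/T_zF$ has no eigenvalue on the imaginary axis;
\item there is a smooth $f:P\to\bR$ with $Xf>0$ outside $Z$.
\end{itemize}
The fields of \cite{CP} are examples, as one sees by patching their local Morse functions with a partition of unity on $B$. So is the vertical gradient, for any metric, of any function that is Morse on each fiber. Let $u_F$ be the number of eigenvalues with positive real part along $F$. The limits $\lambda_\pm(p)=\lim_{t\to\pm\infty}\Phi_t(p)$ exist, and we put
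\[
S(z)=\lambda_+^{-1}(z),\quad U(z)=\lambda_-^{-1}(z),\quad S(F)=\lambda_+^{-1}(F),\quad U(F)=\lambda_-^{-1}(F).
\]

For a smooth section $s$, set $s_t=\Phi_t\circ s$. Let $T_t$ be the push-forward of $[0,t]\times B$ under $(\tau,b)\mapsto s_\tau(b)$, so that $\partial T_t=s_{t*}[B]-s_*[B]$. The expected limit of $s_{t*}[B]$ is carried by the sets
\[
Y_F=\bigcup_{b\in s^{-1}(S(F))}U\big(\lambda_+(s(b))\big).
\]

Put $\cM_0=B$ and $e_0=s$. If $e_k:\cM_k\to P$ is transverse to every $S(F)$, then
\[
\cM_{k+1}=\{(\xi,q)\in \cM_k\times(P\setminus Z)\;|\;\lambda_+(e_k(\xi))=\lambda_-(q)\}
\]
is a manifold, being a disjoint union of transverse fiber products, and we put $e_{k+1}(\xi,q)=q$. We call $s$ \emph{chain-transverse} if every $e_k$ is transverse to every $S(F)$. Conditions of this kind are familiar in Morse--Bott homology; see \cite{Zh}.

\begin{theorem}\label{A}
Let $X$ be a Morse--Bott vertical vector field and $s$ a chain-transverse section. Then each $Y_F$ is a canonically oriented $n$-manifold of locally finite volume. The currents $T_t$ converge to a rectifiable current $T$ of locally finite mass, and
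\begin{equation}\label{hom}
\partial T=\sum_F\,[Y_F]-s_*[B].
\end{equation}
For each compact $K\subset B$ there are $C,c>0$ such that the mass over $K$ satisfies
\begin{equation}\label{rate}
\mathbf M_K(T-T_t)\le Ce^{-ct},\qquad t\ge0 .
\end{equation}
\end{theorem}

The embedding $p\mapsto(p,s(\pi p))$ of $P$ in $P\times_BP$ takes $Y_F$ to $U(F)\times_Fs(s^{-1}(S(F)))$, and it takes \eqref{hom} to the formula of \cite{CP}. Suppose that Smale's condition $U(z)\pitchfork S(F)$ holds in every fiber, for all $z$ and $F$. Then chain-transversality reduces to $s\pitchfork S(F)$. Hence Theorem \ref{A} contains \cite[Theorem 1.1]{CP}, and it removes tameness from the Morse--Bott formulas of \cite{La} and, for compact fibers, of \cite{Ci}. For a given Morse--Bott function, Smale's condition may fail for every metric \cite[Remark 2.4]{La}. Chain-transversality can always be achieved over a compact set by a small perturbation (Proposition \ref{generic}).

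The estimate \eqref{rate} comes from our second theorem, which has no transversality hypothesis. Fix a Riemannian metric on $P$, write $\cN_\delta$ for the open $\delta$-neighborhood, and put $\cO_K=\bigcup_{t\ge0}s_t(K)$. For $a>0$ the Hausdorff content $\cH^a_\infty(A)$ is the infimum of $\sum r_i^a$ over all countable covers of $A$ by balls of radii $r_i$. For $a\le0$ we define it to be $0$ if $A$ is empty and $1$ otherwise.

\begin{theorem}\label{B}
Let $X$ be a Morse--Bott vertical vector field and $s$ any smooth section. Suppose that for every compact $K\subset B$ and every $F$ there are $C,\alpha>0$ such that
\begin{equation}\label{content}
\cH_\infty^{\,n+1-u_F}\big(F\cap\cN_\delta(\cO_K)\big)\le C\delta^\alpha
\end{equation}
for all small $\delta>0$. Then $T=\lim T_t$ exists, is rectifiable, has locally finite mass and satisfies \eqref{rate}. In particular $s_{t*}[B]$ converges exponentially fast in the local flat norm.
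\end{theorem}

Condition \eqref{content} is modelled on the atomicity criterion of Harvey and Semmes \cite{HS} for sections of a vector bundle, which combines a \L ojasiewicz inequality with a bound on the Minkowski dimension of the zero set. It is sharp in two ways. The dimension $n+1-u_F$ cannot be increased, and the power of $\delta$ cannot be replaced by any modulus of continuity that decays more slowly than all powers (Examples \ref{exdim} and \ref{exmod}).

One application of Theorem \ref{B} is that the index axiom of Harvey and Lawson implies their other two axioms, for any metric. Write $\ind p=\dim S(p)$.

\begin{theorem}\label{C}
Let $X$ be a smooth gradient-like vector field with hyperbolic zeros on a closed oriented manifold $M$, for instance the gradient of a Morse function for any metric.
\begin{itemize}
\item[(a)] Suppose that $\ind p\le\ind q$ whenever a nonconstant orbit runs from $p$ to $q$. Then the flow has finite volume, and \eqref{rate} holds for the diagonal section of $M\times M$.
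\item[(b)] Suppose that $\ind p<\ind q$ for all such orbits. Then, in addition, all stable and unstable manifolds have finite volume and \eqref{diag} holds.
\end{itemize}
\end{theorem}

Part (a) covers every Morse gradient flow on a closed oriented surface. Part (b) covers every gradient flow of a self-indexing Morse function, however degenerate the intersections of its invariant manifolds may be.

One would like to go further and assume only $s\pitchfork S(F)$, which is automatic for the diagonal. That statement is false. Example \ref{exindex} is a tame Morse gradient flow of infinite volume in which the index drops between just one pair of critical points, and only by one. We do not decide whether every \emph{real analytic} Morse gradient flow has finite volume. Nicolaescu \cite{Ni} showed that generic analytic gradient flows are definable in an o-minimal structure, which gives finite volume for those flows.

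Exponential convergence of pulled-back smooth forms was known in some cases. Dang and Rivi\`ere \cite{DR} proved it for Morse--Smale gradient flows by spectral methods, under a linearization hypothesis. Meddane \cite{Me} constructed the anisotropic spaces behind this method without linearization, still assuming Smale transversality. Dang, Kapovich, Lyubich and Zhao \cite{DKLZ} give a quantitative Harvey--Lawson theorem for algebraic torus actions.

The article is organized as follows. Section \ref{S2} treats Shilnikov's problem along a critical manifold, and Section \ref{S3} identifies $\partial T$ once the volumes are known to be finite. Section \ref{S4} bounds these volumes for chain-transverse sections. Its induction on successive passages follows the idea of \cite{La,M,CP}, but we need only upper bounds and so construct no global resolution. Section \ref{S5} combines Yomdin's lemma \cite{Y,Gr} with a choice of time scales to prove Theorem \ref{B}, and completes the proof of Theorem \ref{A}. Theorem \ref{C} is proved in Section \ref{S6}. Genericity and the counterexamples are in Section \ref{S7}.

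\section{Shilnikov theory along a critical manifold}\label{S2}

Throughout, $X$ is Morse--Bott, and $C,c$ denote positive constants that may change from line to line. For compact $K\subset B$ the set $P_K$ is compact and invariant. On it $\Phi_t$ has Lipschitz constant at most $Ce^{L|t|}$, for some $L>0$.

Let $z_*\in F$ and $u=u_F$. We use the invariant manifold theorem for a normally hyperbolic manifold of equilibria \cite{Fen,HPS}. It says that the local stable and unstable manifolds of $F$ are smooth and meet transversally along $F$, and that $\lambda_+$ and $\lambda_-$ retract them smoothly onto $F$. Choose coordinates $(x,y,z)$ centered at $z_*$, with $y\in\bR^u$, in which these manifolds are $\{y=0\}$ and $\{x=0\}$. Then replace $z$ by $\lambda_+(x,0,z)+\lambda_-(0,y,z)-z$. The new $z$ is constant along orbits in either manifold. By Hadamard's lemma, an orbit $\gamma=(x,y,z)$ therefore satisfies
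\[
\dot x=A^-(\gamma)x,\qquad \dot y=A^+(\gamma)y,\qquad \dot z=A^0(\gamma)(x,y),
\]
where the $A^\pm(\gamma)$ are linear and $A^0(\gamma)$ is bilinear.

Write $A_0^\pm=A^\pm(0)$. Choose inner products and $\mu>0$ such that
\[
\langle A_0^-x,x\rangle\le-3\mu|x|^2,\qquad\langle A_0^+y,y\rangle\ge3\mu|y|^2 .
\]
This does not require $A_0^\pm$ to be symmetric. For small $r$ we call $\cC=\{|x|,|y|,|z|\le3r\}$ a \emph{box} and $\{|x|,|y|,|z|<r\}$ its \emph{core}. Differentiating $|x|^2$ and $|y|^2$, and then integrating $\dot z$, we find that any orbit segment $[0,\tau]\to\cC$ satisfies
\begin{equation}\label{est}
\begin{gathered}
|x(t)|\le e^{-2\mu t}|x(0)|,\qquad |y(t)|\le e^{-2\mu(\tau-t)}|y(\tau)|,\\
|z(t)-z(0)|\le Ce^{-\mu\tau}|x(0)|\,|y(\tau)| .
\end{gathered}
\end{equation}
We take $r$ so small that the last bound is less than $r$.

An orbit starting in the core then stays in $\{|x|<r,\ |z|<2r\}$ as long as $|y|\le2r$. If $y(0)=0$, it converges to $(0,0,z(0))$. Otherwise $|y|$ increases to $r$, and the orbit crosses $\{|y|=r\}$ transversally at what we call its \emph{exit point}. Since $|\dot y|\le C|y|$, the exit time tends to infinity as $y(0)\to0$.

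The next lemma is a case of Deng's extension \cite{De} of Shilnikov's estimates. We include the proof, which is short for a manifold of equilibria.

\begin{lemma}\label{bvp}
Let $r$ be small. For $|x_0|,|y_1|,|z_0|<2r$ and $\tau>0$ there is exactly one orbit segment $[0,\tau]\to\cC$ with $x(0)=x_0$, $y(\tau)=y_1$ and $z(0)=z_0$. The quantities
\[
x^*=x(\tau),\qquad y^*=y(0),\qquad z^*=z(\tau)-z_0
\]
are smooth functions of $(x_0,y_1,z_0,\tau)$. They and their first derivatives are $O(e^{-\mu\tau})$, uniformly in the data.
\end{lemma}

\begin{proof}
The problem is equivalent to the system
\begin{align*}
x(t)&=e^{tA_0^-}x_0+\int_0^te^{(t-t')A_0^-}(A^-(\gamma)-A_0^-)\,x\,dt',\\
y(t)&=e^{(t-\tau)A_0^+}y_1-\int_t^\tau e^{(t-t')A_0^+}(A^+(\gamma)-A_0^+)\,y\,dt',\\
z(t)&=z_0+\int_0^tA^0(\gamma)(x,y)\,dt'.
\end{align*}
Give continuous paths the norm $\|\gamma\|=\sup_t\max\{e^{2\mu t}|x|,\ e^{2\mu(\tau-t)}|y|,\ |z|\}$. By \eqref{est}, every solution in $\cC$ lies in the ball $\|\gamma\|\le3r$. On this ball, a variation of $\gamma$ of norm one changes $(A^-(\gamma)-A_0^-)x$, $(A^+(\gamma)-A_0^+)y$ and $A^0(\gamma)(x,y)$, to first order, by at most
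\[
Cre^{-2\mu t},\qquad Cre^{-2\mu(\tau-t)},\qquad Cre^{-2\mu\tau},
\]
respectively. Since $\|e^{\pm tA_0^\mp}\|\le e^{-3\mu t}$ for $t\ge0$, the integral terms have Lipschitz constant at most $Cr$, independently of $\tau$. They vanish at $\gamma=0$. If $Cr\le1/3$, the right side is thus a contraction of the ball.

The fixed point is smooth in all the data by the implicit function theorem, applied after rescaling time to $[0,1]$. Its derivative in $(x_0,y_1,z_0)$ has norm at most $3/2$. Hence $x^*$, $y^*$ and their derivatives in these variables are $O(e^{-2\mu\tau})$. The third equation gives the bound $O(\tau e^{-2\mu\tau})$ for $z^*$ and its derivatives in the same variables. Finally, varying $\tau$ along one fixed orbit gives
\[
\partial_\tau(x^*,y^*,z^*)=(\dot x(\tau),0,\dot z(\tau))-\partial_{y_1}(x^*,y^*,z^*)\,\dot y(\tau),
\]
which is also $O(e^{-\mu\tau})$.
\end{proof}

Let $e$ be a $C^1$ map from a neighborhood of $0\in\bR^d$ to the core. Suppose that $\lambda_+(e(0))=z_*$, that $y(e(0))=0$, and that $e$ is transverse to $\{y=0\}$ at $0$. Choose $C^1$ coordinates $(w,v)\in\bR^{d-u}\times\bR^u$, centered at $0$, with $y(e(w,v))=v$. Put $\zeta(w)=z(e(w,0))$ and $D=\{|y|\le r\}$.

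\begin{lemma}\label{pass}
There are closed balls $W\subset\bR^{d-u}$ and $D'\subset\bR^u$ around $0$, a number $\rho_0>0$, and $C^1$ maps $\nu$ and $E$ from a neighborhood of $W\times D\times[-\rho_0,\rho_0]$ to $D'$ and $\cC$, with the following properties.
\begin{itemize}
\item[(a)] $\nu(w,y,0)=0$ and $E(w,y,0)=(0,y,\zeta(w))$.
\item[(b)] Let $\rho=e^{-\mu\tau/2}\le\rho_0$ and $(w,v)\in W\times D'$. The orbit of $e(w,v)$ has not gone beyond its exit point at time $\tau$ if and only if $v=\nu(w,y,\rho)$ for some $y\in D$. In that case $\Phi_\tau(e(w,v))=E(w,y,\rho)$, and the second coordinate of this point is $y$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variable $\rho$, the functions $x^*,y^*,z^*$ are $O(\rho^2)$ and their first derivatives are $O(\rho)$. Extended evenly, and by zero at $\rho=0$, they are $C^1$. Fix small $W$ and $D'$. For small $|\rho|$, the right side of
\[
v=y^*\big(x(e(w,v)),\,y,\,z(e(w,v)),\,\rho\big)
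\]
is a contraction of $D'$. Let $\nu(w,y,\rho)$ be its fixed point, and let $E=(x^*,y,z(e)+z^*)$, evaluated at $v=\nu$. These maps are $C^1$ and satisfy (a). Property (b) follows from existence and uniqueness in Lemma \ref{bvp}.
\end{proof}

We turn to the global picture. Given a compact $K\subset B$, cover $Z\cap P_K$ by the cores of finitely many boxes, and let $\mu$ be the least of their rates. Call an open neighborhood $V$ of $Z\cap P_K$ in $P_K$ \emph{small} if it lies in the union of the cores and misses each set $\cC\cap\{|y|\ge r\}$. An orbit segment in a small $V$ stays in any of these boxes whose core contains its initial point, and it has $|y|<r$ there.

\begin{lemma}\label{gap}
For each small $V$ there is an integer $k$ with the following properties.
\begin{itemize}
\item[(a)] The times at which an orbit in $P_K$ is outside $V$ are covered by $k$ intervals of length $2$.
\item[(b)] Let $0<\kappa\le1/2$, and let $t$ be large in terms of $\kappa$ and $k$. For every $p\in P_K$ there is $\theta\in\{t,\kappa t,\dots,\kappa^{2k}t\}$ such that $\Phi_\tau(p)\in V$ for all $\tau\in[\kappa\theta,\theta]$. The same holds with time reversed.
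\end{itemize}
\end{lemma}

\begin{proof}
By compactness, $f\circ\Phi_1-f\ge\eta>0$ on $P_K\setminus V$, for some $\eta$. A $1$-separated set of times spent outside $V$ therefore has boundedly many elements. A maximal such set gives (a). For large $t$, the $2k+1$ intervals $[\kappa^{l+1}t,\kappa^lt]$, $0\le l\le2k$, all have length greater than $2$. Each interval from (a) meets at most two of them, so one of them is not met. This proves (b).
\end{proof}

By (a) and \eqref{est}, the limits $\lambda_\pm$ exist. The sets $S(F)$ and $U(F)$ are the saturations of the local invariant manifolds, so they are injectively immersed manifolds on which $\lambda_+$ and $\lambda_-$, respectively, are submersions onto $F$. The image of the linearization of $X$ at $z\in F$ is a vertical complement to $T_zF$. Hence $F\to B$ and $S(F)\to B$ are submersions.

A \emph{trajectory with $j\ge1$ breaks} from $q_0$ to $q_j$ is a sequence $q_0,\dots,q_j$ such that $\lambda_+(q_{i-1})=\lambda_-(q_i)$ for $1\le i\le j$ and $q_1,\dots,q_{j-1}\notin Z$. By \eqref{est}, every nonconstant complete orbit in $P_K$ leaves $V$, so $f$ increases along it by at least $\eta$. The number of breaks is therefore bounded on $P_K$. The \emph{height} of $p$ is the largest number of breaks of a trajectory from $p$. Every point of $U(\lambda_+(p))\setminus Z$ has smaller height than $p$.

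\begin{lemma}\label{limit}
If $p_j\to p$, $t_j\to\infty$ and $\Phi_{t_j}(p_j)\to q$, then there is a broken trajectory from $p$ to $q$.
\end{lemma}

\begin{proof}
We use induction on the height of $p$. After flowing for a fixed time, $p$ and the $p_j$ lie in the core of a box centered at $z_*=\lambda_+(p)$, with $y(p)=0$. If infinitely many of the orbits have not exited by time $t_j$, then \eqref{est} gives $q\in U(z_*)$. Otherwise the exit times tend to infinity. By \eqref{est}, a subsequence of the exit points then converges to some $p'\in U(z_*)\setminus Z$. If the remaining times are bounded, then again $q\in U(z_*)$. If they are not, apply the induction hypothesis to $p'$.
\end{proof}

\section{The homotopy formula}\label{S3}

The map $(\tau,b)\mapsto s_\tau(b)$ is an injective immersion where $s(b)\notin Z$, and its Jacobian vanishes elsewhere. Suppose that $\cH^{n+1}(\cO_K)<\infty$ for all compact $K$, where $\cH^{n+1}$ is Hausdorff measure. Then $T_t$ converges locally in mass to a rectifiable current $T$, and
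\begin{equation}\label{mass}
\mathbf M_K(T-T_t)\le\cH^{n+1}\Big(\bigcup_{\tau\ge t}s_\tau(K)\Big).
\end{equation}

The disjoint union $Y=\bigcup_FY_F$ is the set of endpoints of trajectories from $s(B)$ with exactly one break. Let $\Sigma$ be the set of endpoints of those with at least two breaks.

If $s\pitchfork S(F)$, then $Y_F$ is an injectively immersed $n$-manifold, fibered over $s^{-1}(S(F))$ with fibers $U(z)$. The map $ds$ identifies the normal space of $s^{-1}(S(F))$ at $b$ with that of $S(F)$ at $s(b)$. Since $S(z)$ is contractible, orientations of the latter space correspond canonically to orientations of $U(z)$, where $z=\lambda_+(s(b))$. In this way the orientation of $B$ induces a flow-invariant orientation of $Y_F$.

\begin{prop}\label{ident}
Suppose that $s\pitchfork S(F)$ for all $F$ and that $\cH^n(\Sigma)=0$. Suppose also that $\cH^{n+1}(\cO_K)$ and $\cH^n(Y\cap P_K)$ are finite for all compact $K$. Then \eqref{hom} holds.
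\end{prop}

\begin{proof}
Put
\[
R=\partial T+s_*[B]=\lim_{t\to\infty}s_{t*}[B],\qquad \Lambda=\bigcap_{t\ge0}\overline{\bigcup_{\tau\ge t}s_\tau(B)} .
\]
Both are flow-invariant, and $R$ is supported in $\Lambda$. By Lemma \ref{limit}, $\Lambda\subset Y\cup\Sigma$.

Fix $b_0\in B$ and a box centered at $z_*=\lambda_+(s(b_0))$. For large $t_0$, Lemma \ref{pass} applies to $e=s_{t_0}$ near $b_0$. Write $E_\rho=E(\cdot,\cdot,\rho)$, and orient $W\times D$ as $W\times D'\subset B$ is oriented. We have $f>f(z_*)$ on the compact sphere $E_0(\{0\}\times\partial D)$. So there are $\eta>0$ and an open neighborhood $B'\subset W\times D'$ of $b_0$ such that $f>f(z_*)+\eta$ at all exit points of orbits from $e(B')$. Put
\[
G=\pi^{-1}(B')\cap\{f<f(z_*)+\eta\}.
\]
If $s_{t_0+\tau}(b)\in G$, then $b\in B'$ and the orbit has not yet exited, because $f$ increases along it. Lemma \ref{pass}(b) now gives, for large $\tau$,
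\begin{equation}\label{sheet}
s_{t_0+\tau}(B)\cap G=E_\rho(W\times D)\cap G,\qquad\rho=e^{-\mu\tau/2}.
\end{equation}

The two parametrizations in \eqref{sheet} are related by $(w,y)\mapsto(w,\nu(w,y,\rho))$. This is an embedding, with inverse $(w,v)\mapsto(w,y(\Phi_\tau e(w,v)))$. At $v=0$, the $v$-derivative of $y(\Phi_\tau e(w,v))$ is the fundamental matrix of a linear equation with coefficient $A^+(\gamma(t))$, so it has positive determinant. The embedding therefore preserves orientation, and \eqref{sheet} holds as an equality of currents on $G$.

As $\rho\to0$ we have $E_\rho\to E_0$ in $C^1$. Moreover $E_0$ is an orientation-preserving embedding into $Y_F$, since $\pi(E_0(w,y))=(w,0)$. It follows that on $G$,
\[
R=E_{0*}[W\times D],\qquad \Lambda\cap G=E_0(W\times D)\cap G\subset Y .
\]
The sets $\Phi_t(G)$ cover $U(z_*)$, and $b_0$ was arbitrary. This shows first that $Y\subset\Lambda$. It then shows that $Y$ and $\Lambda$ coincide near each point of $Y$, and that $R=\sum[Y_F]$ there.

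Thus the locally flat $n$-current $R-\sum[Y_F]$ is supported in $\Lambda\setminus Y\subset\Sigma$. A locally flat $n$-current whose support is $\cH^n$-null vanishes \cite[4.1.20]{Fed}.
\end{proof}

\begin{remark}
Suppose that \eqref{hom} and \eqref{rate} hold. Let $\omega$ be a form on $P$ and $\beta$ a form of complementary degree on $B$, supported in $K$. Then
\[
\Big|\int_Bs_t^*\omega\wedge\beta-\sum_F\int_{Y_F}\omega\wedge\pi^*\beta\Big|\le Ce^{-ct}\,\|d(\omega\wedge\pi^*\beta)\|_\infty .
\]
After integration over the fibers of $Y_F$, this is the residue formula of \cite{CP} for $\lim s_t^*\omega$, now with a rate.
\end{remark}

\section{The flow-out of a chain-transverse family}\label{S4}

We first restate chain-transversality at a single point. Let $H_0\subset T_{q_0}P$ be a subspace. Along a broken trajectory $q_0,\dots,q_j$ with $\lambda_+(q_{i-1})\in F_i$, define
\[
H_i=(d\lambda_-)^{-1}\,d\lambda_+\big(H_{i-1}\cap T_{q_{i-1}}S(F_i)\big)\subset T_{q_i}U(F_i).
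\]
Call $(q_0,H_0)$ \emph{regular} if $H_{i-1}+TS(F_i)=TP$ at $q_{i-1}$, for every such trajectory and all $1\le i\le j$. When $H_0=\Imag ds_b$, the space $H_i$ is the image of $de_i$. So $s$ is chain-transverse exactly when all the pairs $(s(b),\Imag ds_b)$ are regular.

Regularity is preserved by the flow and by enlarging $H_0$. It depends only on $H_0+\bR X$, because $X$ lies in the kernel of $d\lambda_+$ on $S(F_1)$. If $(q_0,H_0)$ is regular and $q_1\notin Z$, then $(q_1,H_1)$ is regular.

For $i\ge1$, the space $H_i$ contains the tangent space of $U(\lambda_-(q_i))$. Since $S(F)\to B$ is a submersion, Smale's condition in the fibers implies all the transversality conditions except the first. This justifies the claim made after Theorem \ref{A}.

For a map $e:N\to P$, let $\cO(e)=\bigcup_{t\ge0}\Phi_t(e(N))$. Let $Y(e)$ and $\Sigma(e)$ be the sets of endpoints of trajectories from $e(N)$ with exactly one break and with at least two breaks.

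\begin{prop}\label{flowout}
Let $e$ be a $C^1$ map from a neighborhood of $0\in\bR^d$ to $P$ such that $(e(0),\Imag de_0)$ is regular. After restricting $e$ to a smaller neighborhood, the following hold.
\begin{itemize}
\item[(i)] $\cH^{d+1}(\cO(e))<\infty$, $\cH^d(Y(e))<\infty$ and $\cH^d(\Sigma(e))=0$.
\item[(ii)] For every critical manifold $F'$ and all small $\delta$, the set $F'\cap\cN_\delta(\cO(e))$ is covered by at most $C\delta^{u_{F'}-d}$ balls of radius $\delta$. In particular it is empty for small $\delta$ if $u_{F'}>d$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the height of $e(0)$, for all $d$ at once. We may replace $e$ by $\Phi_{t_0}\circ e$. Indeed, this removes only a set of finite measure from $\cO(e)$, and a point that is $\delta$-close to a zero stays $C\delta$-close to it for time $t_0$. We may thus assume that we are in the situation of Lemma \ref{pass}, with $z_*=\lambda_+(e(0))\in F$. If $u=u_F>0$, consider
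\[
e'=E|_{W\times\partial D\times[-\rho_0,\rho_0]},\qquad e''=E|_{W\times\partial D\times\{0\}},
\]
whose domains have dimensions $d$ and $d-1$. If $u=0$, no orbit exits, and these two maps are omitted in what follows.

Let $y\in\partial D$ and $q=E(0,y,0)\in U(z_*)\setminus Z$. The space $H_1$ at $q$ determined by $\Imag de_0$ is $\{0\}\oplus\bR^u\oplus\Imag d\zeta_0$. The vector $X(q)$ lies in $\{0\}\oplus\bR^u\oplus\{0\}$ and is transverse to $\partial D$. Therefore $H_1=\Imag de''+\bR X(q)$. It follows that $e''$, and hence also $e'$, satisfies the hypothesis at $(0,y,0)$.

The point $q$ has smaller height than $e(0)$, and $\partial D$ is compact. By induction, (i) and (ii) hold for $e'$ and $e''$ once $W$ and $\rho_0$ are decreased. Let $\tau_0$ be the time corresponding to $\rho_0$. Restrict $e$ to a compact neighborhood $N\subset W\times D'$ of $0$ on which all exit times exceed $\tau_0$.

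The orbit of $e(w,v)$ either has $v=0$ and converges to $(0,0,\zeta(w))$, or exits at a point of the image of $e'$. Consequently
\begin{align*}
\cO(e)&\subset\Phi_{[0,\tau_0]}(e(N))\;\cup\;E(W\times D\times[0,\rho_0])\;\cup\;\cO(e'),\\
Y(e)&\subset E(W\times D\times\{0\})\;\cup\;\cO(e'')\;\cup\;Y(e'),\\
\Sigma(e)&\subset Y(e'')\;\cup\;\Sigma(e').
\end{align*}
The maps $e$ and $E$ are Lipschitz, and the domain of $e''$ has dimension $d-1$. This proves (i).

For (ii), the induction hypothesis takes care of $\cO(e')$. Any other point of $\cO(e)$ lies on the orbit of some $e(w,v)$, before the exit. Suppose that such a point $(x,y,z)$ is $\delta$-close to a zero $z'$, with $\delta$ small. Then $z'\in F\cap\cC$ and $|y|\le C\delta$. By \eqref{est}, $|v|\le C\delta$ and $|z-z(e(w,v))|\le C\delta$. So $z'$ is within $C\delta$ of $\zeta(W)$, which is a Lipschitz image of a ball of dimension $d-u\ge0$. This proves (ii).
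\end{proof}

\begin{corollary}\label{cor}
A chain-transverse section satisfies \eqref{hom}. It also satisfies \eqref{content} with $\alpha=1$.
\end{corollary}

\begin{proof}
Cover $K$ by finitely many neighborhoods given by Proposition \ref{flowout}, with $d=n$. Part (i) supplies the hypotheses of Proposition \ref{ident}. By (ii), the content in \eqref{content} is at most $C\delta^{u_F-n}\delta^{n+1-u_F}$ when $u_F\le n$. When $u_F>n$, the set is empty for small $\delta$.
\end{proof}

\section{Finite volume without transversality}\label{S5}

The argument has two parts. Because the flow has zero entropy, a flowed submanifold cannot concentrate much volume in a small ball. On the other hand, \eqref{content} will confine the late part of the flow-out to a union of balls of exponentially small total content.

Fix $d,m,k\ge1$. An \emph{$\ve$-cell} is a $C^k$ map $g:[0,1]^d\to\bR^m$ with $\|D^ig\|\le\ve$ for $1\le i\le k$. We use the same word for its image. We need Yomdin's reparametrization lemma \cite{Y}, in the form given by Gromov \cite[\S3]{Gr}. A complete proof of the underlying algebraic lemma is in \cite{Bu}.

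\begin{lemma}[Yomdin--Gromov]\label{yomdin}
There is a constant $c_0=c_0(d,m,k)$ such that, for all $A\ge1$ and $\ve>0$, the intersection of an $A\ve$-cell with a ball of radius $\ve$ is covered by at most $c_0A^{d/k}$ $\ve$-cells.
\end{lemma}

The next lemma is Yomdin's volume growth argument, followed by one more application of Lemma \ref{yomdin}.

\begin{lemma}\label{density}
Let $g:[0,1]^d\to P$ be smooth, with image $\Gamma$, and let $\sigma>0$. There is $C$ such that
\[
\cH^d\big(\Phi_t(\Gamma)\cap\mathbb B\big)\le Ce^{\sigma t}\varrho^{\,d-\sigma}
\]
for all $t\ge0$ and all balls $\mathbb B$ of radius $\varrho\le1$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset P_K$. Embed a neighborhood of $P_K$ in $\bR^m$, and extend $X|_{P_K}$ to a smooth, compactly supported field on $\bR^m$. Its flow, still denoted by $\Phi$, satisfies $\|D\Phi_t\|\le e^{L't}$ for $t\ge0$, for some $L'$. Fix $k$ with $d/k\le\sigma$ and $L'd/k\le\sigma/2$.

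Let $\ell\ge1$ be a time, to be chosen below. Take $\ve>0$ so small that $\ve^{i-1}\|D^i\Phi_\ell\|\le e^{L'\ell}$ for $1\le i\le k$. By the chain rule, $\Phi_\ell$ takes $\ve$-cells to $c_1e^{L'\ell}\ve$-cells, where $c_1\ge1$ depends only on $d,m,k$. By Lemma \ref{yomdin}, the part of such a cell in a ball of radius $\ve$ is covered by $c_2e^{\sigma\ell/2}$ $\ve$-cells, where $c_2$ also depends only on $d,m,k$. For $p\in P_K$, let
\[
\beta_j(p)=\{q\;:\;|\Phi_{i\ell}(q)-\Phi_{i\ell}(p)|\le\ve\ \text{ for }0\le i\le j\}.
\]
Since $\Gamma$ is a finite union of $\ve$-cells, induction on $j$ shows that $\Phi_{j\ell}(\Gamma\cap\beta_j(p))$ is covered by $C(c_2e^{\sigma\ell/2})^j$ $\ve$-cells.

We have $f\circ\Phi_\ell>f$ outside $Z$, so the nonwandering set of $\Phi_\ell|_{P_K}$ consists of fixed points. The topological entropy of a map equals that of its restriction to the nonwandering set \cite{Bo}, so here it is zero. In particular $P_K$ is covered by $Ce^j$ of the sets $\beta_j(p)$. Now choose $\ell$ with $1+\log c_2\le\sigma\ell/2$. Then $\Phi_{j\ell}(\Gamma)$ is covered by $Ce^{\sigma j\ell}$ $\ve$-cells.

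For $\varrho\le\ve$, apply Lemma \ref{yomdin} again. The part of each $\ve$-cell in $\mathbb B$ is covered by $c_0(\ve/\varrho)^{d/k}$ $\varrho$-cells, each of measure at most $C\varrho^d$. This proves the estimate for $t=j\ell$ and $\varrho\le\ve$. The remaining times and radii follow by increasing $C$.
\end{proof}

\begin{theorem}\label{tail}
Let $d\ge1$, let $h:[0,1]^{d-1}\to P$ be smooth, and put $\cO=\cO(h)$. Suppose that there are $C,\alpha>0$ such that, for all $F$ and all small $\delta$,
\[
\cH_\infty^{\,d-u_F}\big(F\cap\cN_\delta(\cO)\big)\le C\delta^\alpha .
\]
Then there are $C,c>0$ such that $\cH^d(\Phi_t(\cO))\le Ce^{-ct}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
We may assume that $\alpha\le1$. Let $\cO\subset P_K$, and put $R_\delta=F\cap\cN_\delta(\cO)$ and $a=d-u_F$. If $a\le0$, then $R_\delta$ is empty for small $\delta$.

\emph{Step 1.} We claim that for $a>0$ the set $R_\delta$ has a cover by balls of radii $r_i$ with
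\begin{equation}\label{cover}
r_i\ge\delta,\qquad\sum r_i^a\le C\delta^\alpha .
\end{equation}
If $a>\dim F$, any efficient cover by balls of radius $\delta$ will do. If $a\le\dim F$, start with a cover of $R_{2\delta}$ satisfying the second inequality. Take a maximal $4\delta$-separated set $\{z_j\}$ in $R_\delta$. The sets $\mathbb B(z_j,\delta)\cap F$ are contained in $R_{2\delta}$.

If one of these sets meets a ball of the cover with $r_i\ge\delta$, then $\mathbb B(z_j,4\delta)$ lies in the sixfold dilate of that ball. Each of the other sets is covered by balls with $r_i<\delta$, and no such ball meets two of them. For the balls covering one of these sets, comparing volumes in $F$ gives
\[
\sum r_i^a\ge\delta^{a-\dim F}\sum r_i^{\dim F}\ge c\,\delta^a .
\]
So there are at most $C\delta^{\alpha-a}$ indices $j$ of the second kind. Their balls $\mathbb B(z_j,4\delta)$, together with the dilates, form a cover satisfying \eqref{cover}.

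\emph{Step 2.} Let $\Gamma_t$ be the union of the images of $\Phi_\tau\circ h$ for $\tau\in[t,t+1]$. Fix a small neighborhood $V$ and the integer $k$ of Lemma \ref{gap}. Then choose constants in the following order:
\[
0<\kappa\le\min\Big\{\frac12,\ \frac{\alpha\mu}{8dL}\Big\},\qquad 0<\sigma\le\min\Big\{\frac\alpha2,\ \frac{\alpha\mu\kappa^{2k}}{16}\Big\}.
\]
Let $t$ be large and $q\in\Gamma_t$. The backward orbit of $q$ lies in $\cO$ for time $t$. By Lemma \ref{gap}(b), there is $\theta\in\{t,\kappa t,\dots,\kappa^{2k}t\}$ such that the segment from $\Phi_{-\theta}(q)$ to $q'=\Phi_{-\kappa\theta}(q)$ lies in $V$. It therefore lies in one of our boxes, centered on some $F$.

Write $q'=(x,y,z)$. The segment has duration at least $\theta/2$. Put $\delta=Ce^{-\mu\theta/2}$ with $C$ large. Then \eqref{est} gives $|x|\le\delta$, and it shows that the midpoint of the segment is within $\delta$ of $(0,0,z)$. This midpoint belongs to $\cO$. Hence $q'$ lies in $\Gamma_{t-\kappa\theta}\cap G_\delta$, where
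\[
G_\delta=\{(x,y,z)\in\cC\;:\;|x|\le\delta,\ |y|\le r,\ (0,0,z)\in R_\delta\}.
\]
In particular $a>0$ for this $F$.

\emph{Step 3.} The part of $G_\delta$ over the $i$-th ball in \eqref{cover} is covered by $Cr_i^{-u_F}$ balls of radius $r_i$. Lemma \ref{density}, applied to $\Gamma_0$, gives
\[
\cH^d(\Gamma_{t-\kappa\theta}\cap G_\delta)\le Ce^{\sigma t}\sum_ir_i^{\,a-\sigma}\le Ce^{\sigma t}\delta^{\alpha-\sigma}\le Ce^{\sigma t-\alpha\mu\theta/4}.
\]
Applying $\Phi_{\kappa\theta}$ multiplies this measure by at most $Ce^{dL\kappa\theta}\le Ce^{\alpha\mu\theta/8}$. There are boundedly many choices of the box and of $\theta$, and $\theta\ge\kappa^{2k}t$ for all of them. Therefore
\[
\cH^d(\Gamma_t)\le C\exp\big(-\alpha\mu\kappa^{2k}t/16\big).
\]
The theorem follows from $\Phi_t(\cO)=\bigcup_{j\ge0}\Gamma_{t+j}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Cover $K$ by finitely many closed coordinate cubes, and apply Theorem \ref{tail} with $d=n+1$ to the restriction of $s$ to each. Only finitely many $F$ are involved, so $\alpha$ can be taken independent of $F$. Together with \eqref{mass}, this proves Theorem \ref{B}. Theorem \ref{A} follows from Theorem \ref{B} and Corollary \ref{cor}.
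\end{proof}

\section{Flows with monotone index}\label{S6}

Let $X$ be as in Theorem \ref{C} and let $m=\dim M$. We apply the results above to $M$ itself, as a bundle over a point, and to the diagonal section of $M\times M\to M$, with the flow acting on the first factor. In the second case the critical manifolds are $F=\{q\}\times M$, and $n+1-u_F=\ind q+1$.

\begin{proof}[Proof of Theorem \ref{C}]
(a) Let $A_\delta\subset M$ be the set of points whose forward orbit comes within $\delta$ of the zero $q$. By Theorem \ref{B}, it suffices to prove
\begin{equation}\label{goal}
\cH_\infty^{\ind q+1}\big(\cN_\delta(A_\delta)\big)\le C\delta^\alpha .
\end{equation}
Let $V$ be a small neighborhood consisting of disjoint balls $V_p$ around the zeros. By Lemma \ref{limit} and the hypothesis, we can take the balls so small that an orbit runs from $V_p$ to $V_q$ only if $\ind p\le\ind q$. Let $k$ be given by Lemma \ref{gap}. Choose $\kappa\le1/2$ with $(m+1)L\kappa\le\mu/2$, and put
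\[
t=c_3\log(1/\delta),\qquad c_3=\min\{1/(2L),\,1/\mu\}.
\]

Let $\delta$ be small and $b\in A_\delta$. After coming $\delta$-close to $q$, the orbit of $b$ remains in $V_q$ for time $t$. In particular it is in $V_q$ at some time not earlier than $t$. By Lemma \ref{gap}(b), it lies in a single ball $V_p$ throughout an interval $[\kappa\theta,\theta]$, with $\theta\in\{t,\dots,\kappa^{2k}t\}$. Hence $\ind p\le\ind q$.

By \eqref{est}, the point $\Phi_{\kappa\theta}(b)$ lies in the part of the box of $p$ where $|y|\le re^{-\mu\theta}$. That part is covered by $Ce^{\mu\theta\ind p}$ balls of radius $e^{-\mu\theta}$. So the points $b$ with given $p$ and $\theta$ are covered by the same number of balls of radius $Ce^{(L\kappa-\mu)\theta}$. Since $\delta\le e^{-\mu\theta}$, the same is true of their $\delta$-neighborhood. The contribution of these balls to \eqref{goal} is at most
\[
Ce^{\mu\theta\ind p}\,e^{(L\kappa-\mu)\theta(\ind q+1)}\le Ce^{-\mu\theta/2}\le C\delta^{\,c_3\mu\kappa^{2k}/2}.
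\]
There are boundedly many pairs $(p,\theta)$, so \eqref{goal} follows.

(b) Let $d=\dim U(p)\ge1$. Then $U(p)$ is the union of a compact disc and the flow-out $\cO$ of its boundary sphere. Suppose that a zero $q$ lies in the closure of $\cO$. By Lemma \ref{limit}, a chain of nonconstant orbits runs from $p$ to $q$, so $\dim U(q)<d$. A point has zero content in every positive dimension. The hypothesis of Theorem \ref{tail} therefore holds for each of finitely many smooth cubes covering the sphere, and $\cH^d(U(p))<\infty$. Reversing the flow gives the same conclusion for $S(p)$.

The diagonal is transverse to each $S(p)\times M$. The set $Y=\bigcup_pU(p)\times S(p)$ has finite volume, by what we have just proved. The set $\Sigma$ lies in the union of the products $U(q)\times S(p)$ with $\ind p<\ind q$, and these have dimension at most $m-1$. By (a) and Proposition \ref{ident}, we obtain \eqref{diag}.
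\end{proof}

The index condition also replaces the Smale condition for almost every section.

\begin{corollary}
Let $X$ be as in Theorem \ref{C}(b), let $\cA\subset\bR^j$ be open, and let $g:\cA\times B\to M$ be a smooth submersion. For almost every $a\in\cA$, the section $b\mapsto(g(a,b),b)$ of $M\times B$ satisfies all the conclusions of Theorem \ref{A}.
\end{corollary}

\begin{proof}
Consider the section defined by $g$ over $\cA\times B$, in local coordinates in which $g$ is a projection. Its sets $Y$ and $\Sigma$, and its flow-out after time $t$, are then products of a cube with parts of the corresponding sets for the diagonal. Apply the coarea inequality \cite[2.10.25]{Fed} to the projection onto $\cA$. For almost every $a$, the slice of $Y$ has locally finite $\cH^n$-measure and the slice of $\Sigma$ is $\cH^n$-null.

In the same way, the $\cH^{n+1}$-measure of the slice of the flow-out after time $i$ has integral at most $Ce^{-ci}$ in $a$. Multiplying by $e^{ci/2}$ and summing over $i\in\mathbb N$ gives exponential decay for almost every $a$. By Sard's theorem, almost every section is transverse to the stable manifolds. Now use \eqref{mass} and Proposition \ref{ident}.
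\end{proof}

\section{Genericity and sharpness}\label{S7}

\begin{prop}\label{generic}
Let $X$ be Morse--Bott, $s$ any section and $K\subset B$ compact. There is a smooth family $(X_a,s_a)$, with $a$ in a Euclidean ball $\cA$ and $(X_0,s_0)=(X,s)$, having the following properties. Each $X_a$ equals $X$ near $Z$ and satisfies $X_af>0$ outside $Z$. For almost every $a$, the section $s_a$ is chain-transverse for $X_a$ over a neighborhood of $K$. If $X$ is a vertical gradient of $f$, then so is $X_a$, for a nearby metric.
\end{prop}

In this statement and its proof, the subscript on $s$ is a parameter and not a time.

\begin{proof}
Enlarge $K$, work over its interior, and fix a small neighborhood $V$. Choose finitely many flow boxes $D_j\subset P\setminus Z$, with fiber coordinates $\xi_l$ in which $X=\partial_{\xi_1}$. Choose smooth functions $\chi_j\ge0$ supported in the $D_j$, such that the sets $\{\chi_j>0\}$ cover $P_K\setminus V$. Put
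\[
X_a=X+\sum_{j,l}a_{jl}\,\chi_j\,\partial_{\xi_l}.
\]
For small $a$ we have $X_af>0$ outside $Z$, so $f$ increases along broken trajectories. By taking the supports small, we can therefore ensure that a broken trajectory of $X_a$ meets the support of $\chi_j$ only during a single crossing of $D_j$.

Every nonconstant complete orbit of $X_a$ over $K$ meets some set $\{\chi_j>0\}$. Otherwise it would be an orbit of $X$ contained in $V$. Finally, use further parameters to deform $s$, in such a way that the variations span the vertical tangent spaces over $K$.

We claim that the total section of $\cA\times P\to\cA\times B$ is chain-transverse for the total vector field. The stable manifolds submerse onto the base. It is therefore enough to show, by induction on $i$, that $H_{i-1}+TS(F_i)$ contains all vertical vectors. For $i=1$ this follows by varying the section parameters, which do not affect the field.

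Let $i>1$. The orbit $\gamma$ of $q_{i-1}$ meets some set $\{\chi_j>0\}$. Slide $q_{i-1}$ along $\gamma$ to the end of the corresponding crossing, and take this as time $0$. Now vary $a_{jl}$, keeping fixed the part of the trajectory before the crossing. This shows that $(\partial_{a_{jl}},v_l)\in H_{i-1}$, where
\[
v_l=\int\chi_j(\gamma(t))\,d\Phi^a_{-t}(\partial_{\xi_l})\,dt=\Big(\int\chi_j(\gamma(t))\,dt\Big)\big(\partial_{\xi_l}+O(|a|)\big)
\]
and $\Phi^a$ is the flow of $X_a$. The forward orbit of $q_{i-1}$ is unaffected by $a_{jl}$, so $(\partial_{a_{jl}},0)\in TS(F_i)$. For small $a$ the vectors $v_l$ span the vertical space. This proves the claim.

For the total section, the sets $e_k^{-1}(S(F))$ are thus countably many smooth manifolds. By Sard's theorem, almost every $a$ is a regular value of all their projections to $\cA$. Fix such an $a$. By induction on $k$, the total manifold $\cM_k$ submerses onto $\cA$ along its fiber over $a$, and this fiber is the manifold $\cM_k$ of $(X_a,s_a)$. The usual parametric transversality argument shows that the restriction of $e_k$ to it is transverse to the stable manifolds of $X_a$.

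For the last assertion, put $\Xi=X_a-X$. Add to the inverse metric the small symmetric tensor
\[
(Xf)^{-1}(\Xi\otimes X+X\otimes\Xi)-(Xf)^{-2}(\Xi f)\,X\otimes X .
\]
It takes $df$ to $\Xi$, as required.
\end{proof}

For the diagonal section of $M\times M$ the first transversality condition is automatic, and the same proof works with perturbations of the field on $M$ alone. So for every Morse--Bott function on a closed oriented manifold, Theorem \ref{A} applies to the diagonal for a dense set of metrics.

The next two examples show that \eqref{content} is sharp. In both, the fiber is the Riemann sphere, with a source at $y=0$ and a sink at infinity. The content in \eqref{content} vanishes for the sink, so only the source matters.

\begin{example}\label{exdim}
Take $B=\bR$, the field $\dot y=(1+i)y$, and the section $y=b$. At the source, $n+1-u_F=0$. The set $F\cap\cN_\delta(\cO_K)$ lies in an interval of length $C\delta$, so its content in any dimension $a>0$ is $O(\delta^a)$. However, the flow-out contains the surface
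\[
\{(\varrho\,e^{i\log(\varrho/b)},\,b)\;:\;1\le\varrho\le2,\ 0<b<1\},
\]
whose area is at least $c\int_0^1db/b=\infty$. So the dimension in \eqref{content} cannot be increased, even for real analytic data.
\end{example}

\begin{example}\label{exmod}
Let $\omega$ be continuous and strictly increasing, with $\omega(0)=0$ and $\omega(\delta)/\delta^\alpha\to\infty$ as $\delta\to0$ for every $\alpha>0$. Then $\omega^{-1}(\varrho)=O(\varrho^N)$ for every $N$. Put
\[
g(\varrho)=\int\omega^{-1}(\varrho\tau)\,\chi(\tau)\,d\tau,
\]
where $\chi$ is a smooth probability density supported in $[1,2]$. The function $g$ is smooth, flat at $0$, and satisfies $g\ge\omega^{-1}$.

Take a small disc $B\subset\bR^2$, the gradient field $\dot y=y$, and the smooth section $y=g(|b|)e^{i/|b|^2}$. At the source, $n+1-u_F=1$. The set $F\cap\cN_\delta(\cO_K)$ lies in a disc of radius $\omega(C\delta)+C\delta$, and we may take $C=1$ by using a metric that is Euclidean near the source. Its content is thus $O(\omega(\delta))$. However, the flow-out contains
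\[
\{(\varrho\,e^{i/|b|^2},\,b)\;:\;1\le\varrho\le2,\ 0<|b|<\ve\},
\]
whose volume is at least $c\int_{|b|<\ve}|b|^{-3}\,db=\infty$. So $\delta^\alpha$ cannot be replaced by $\omega(\delta)$ in \eqref{content}.
\end{example}

The last example shows that the hypothesis of Theorem \ref{C}(a) cannot be weakened to $\ind p\le\ind q+1$. It also shows that the Smale condition cannot simply be deleted from \cite[Theorem 1.1]{CP}.

\begin{example}\label{exindex}
On $M=S^2\times S^3$ let $f=2h_2+h_3$, where $h_2$ and $h_3$ are the height functions. Besides its two extrema, $f$ has a critical point $p$ of index $3$ at level $-1$ and a critical point $q$ of index $2$ at level $1$. Choose a tame metric. Near $p$ and $q$ there are then coordinates $(x,y)\in\bR^3\times\mathbb C$ and $(x',y')\in\mathbb C\times\bR^3$ in which the flow is $(e^{-t}x,e^ty)$ and $(e^{-t}x',e^ty')$. After rescaling, the charts contain the closed unit bidiscs and lie in $\{|f|>1/2\}$.

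The level $f^{-1}(0)\cong S^1\times S^3$ is connected. So every orientation-preserving germ of diffeomorphism between two of its points extends to a diffeomorphism isotopic to the identity. Any such diffeomorphism can be inserted in the transition map by changing the vector field, and hence the metric, in $\{|f|<1/2\}$; see \cite[Lemma 4.7]{Mi}. We may therefore arrange that, for small $x$ and $\vartheta$, the orbit of $(x,e^{i\vartheta})$ passes through
\[
(x',y')=(e^{\pm i\vartheta},\,x+h(\vartheta)),\qquad h(\vartheta)=e^{-1/\vartheta^2}\big(1,\sin(1/\vartheta),0\big).
\]
Here $h(0)=0$, and the sign is dictated by the orientations.

Let $(\xi,\eta)\in\bR^3\times\bR^3$ be close to $\big(\tfrac12(-1,0,1),\tfrac12(1,0,1)\big)$. Then the linear system $\beta\eta-\varrho\xi=(1,\tau,0)$ has a solution $(\beta,\varrho,\tau)$ close to $(1,1,0)$. Choose $\vartheta_j\downarrow0$ with $\sin(1/\vartheta_j)=\tau$. We get
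\[
h(\vartheta_j)=\beta_j\eta-\varrho_j\xi,\qquad\beta_j,\varrho_j\downarrow0 .
\]
For large $j$, the orbit of $(\xi,\varrho_je^{i\vartheta_j})$ passes successively through
\[
(x,y)=(\varrho_j\xi,e^{i\vartheta_j}),\qquad (x',y')=(e^{\pm i\vartheta_j},\beta_j\eta),\qquad (x',y')=(\beta_je^{\pm i\vartheta_j},\eta).
\]

Consider the flow-out of the diagonal inside the product of the two charts. The Lipschitz map $(x,y')$ sends it to $\bR^6$, and we have shown that every point $(\xi,\eta)$ of an open set has infinitely many preimages. By \cite[2.10.25]{Fed}, the flow-out has infinite $\cH^6$-measure. The diagonal is transverse to all stable manifolds, and the only orbits along which the index decreases are those from $p$ to $q$.
\end{example}

\end{document}
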